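\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue},urlcolor={blue}]{hyperref}

\let\le\leqslant
\let\ge\geqslant

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\calF}{\mathscr F}
\newcommand{\calG}{\mathscr G}
\newcommand{\calD}{\mathscr D}
\newcommand{\calL}{\mathscr L}
\newcommand{\Max}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\title[Heat kernel bounds and Banach space geometry]{Heat kernel bounds, the Stein property, and the \(H^\infty\)-calculus in UMD spaces}
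\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(-A\) generate a bounded analytic semigroup on \(L^2(\Omega)\), where \(\Omega\) is a non-atomic subset of a doubling metric measure space, and suppose that the heat kernel has Gaussian upper bounds. The kernel is not assumed to be continuous or positive. We prove that the extension of \(A\) to \(L^p(\Omega;X)\), \(1<p<\infty\), is \(R\)-sectorial if and only if the Banach space \(X\) satisfies the vector-valued Stein inequality, and that it has maximal regularity if and only if \(X\) is UMD. A bounded \(H^\infty\)-calculus passes from \(L^2(\Omega)\) to \(L^p(\Omega;X)\) if and only if \(X\) is UMD, and then without loss in the angle. For self-adjoint \(A\) we obtain a spectral multiplier theorem in every UMD space. The main tool is a martingale inequality for sums driven by a bounded cocycle of operators.
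\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:introduction}

Much of the \(L^p\)-theory of a bounded analytic semigroup \((e^{-tA})_{t\ge0}\) on \(L^2(\Omega)\) follows from one upper bound for its kernel. Here \(\Omega\) is a measurable subset of a doubling metric measure space \((M,d,\mu)\), and the bound is the Gaussian estimate
\begin{equation}
\label{eq:Gauss}
 |e^{-tA}(x,y)|\le\frac{C}{\mu(B(x,t^{1/\kappa}))}
 \exp\Bigl(-c\Bigl(\frac{d(x,y)^\kappa}{t}\Bigr)^{1/(\kappa-1)}\Bigr)
\end{equation}
of some order \(\kappa>1\). Possibly after a constant is added to \(A\), it holds for many elliptic operators with measurable coefficients on rough domains, magnetic Schr\"odinger operators, and Laplacians on groups, manifolds and fractals; see \cite{DOS,Ouhabaz}. It implies maximal regularity on \(L^p(\Omega)\), by the work of Hieber and Pr\"uss \cite{HP97} and Coulhon and Duong \cite{CoulhonDuong}. It transfers a bounded \(H^\infty\)-calculus from \(L^2(\Omega)\) to \(L^p(\Omega)\), by the work of Duong and Robinson \cite{DuongRobinson} and Duong and McIntosh \cite{DuongMcIntosh}. For self-adjoint operators it yields the spectral multiplier theorem of Duong, Ouhabaz and Sikora \cite{DOS}.

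On Bochner spaces \(L^p(\Omega;X)\), such properties impose conditions on \(X\), and for particular operators these conditions are known exactly. Van Neerven \cite{Neerven-Stein} showed that \(R\)-sectoriality of the Laplacian or the Poisson operator, and dimension-free \(R\)-sectoriality of the Walsh or Ornstein--Uhlenbeck operators, are each equivalent to Bourgain's vector-valued Stein inequality for \(X\). He then proved that this \emph{Stein property} is strictly weaker than UMD \cite{Neerven-UMD}. The UMD property is characterised by maximal regularity of the Poisson operator \cite{CoulhonLamberton}, and by the boundedness of the imaginary powers of the Laplace, Hermite and Laguerre operators \cite{BetancorEtAl,Guerre}.

It is natural to ask whether the Stein and UMD properties play the same roles for every operator satisfying \eqref{eq:Gauss}. The approaches known to us require additional structure. If the kernel is H\"older continuous, one can use vector-valued Calder\'on--Zygmund theory \cite{Figiel}. If the semigroup is positive and contractive, transference gives an \(H^\infty\)-calculus of every angle greater than \(\pi/2\) \cite{HP98}. If \(X\) is a UMD lattice, one can use weights and maximal functions \cite{Martell,Rubio}, and a spectral multiplier theorem for such \(X\) was proved by Deleaval, Kemppainen and Kriegler \cite{DKK}. For general UMD spaces, conical square functions give a calculus on Hardy spaces adapted to \(A\) \cite{HNP,Kemppainen}, but further information is needed to identify these spaces with \(L^p(\Omega;X)\).

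Our main result, Theorem~\ref{thm:main}, shows that \eqref{eq:Gauss} alone suffices. If \(\Omega\) is non-atomic and \(A_X\) denotes the extension of \(A\) to \(L^p(\Omega;X)\), then
\begin{align*}
 A_X\text{ is \(R\)-sectorial}&\iff X\text{ has the Stein property},\\
 A_X\text{ has maximal regularity}&\iff X\text{ is UMD},\\
 A_X\text{ has a bounded \(H^\infty\)-calculus}&\iff X\text{ is UMD}.
\end{align*}
In the last line it is assumed that \(A\) has a bounded \(H^\infty\)-calculus on \(L^2(\Omega)\), as is the case for operators associated with sectorial forms. The angles on \(L^p(\Omega;X)\) do not exceed the angle of \(A\) on \(L^2(\Omega)\). Corollary~\ref{cor:Mihlin} adds a spectral multiplier theorem. We use \eqref{eq:Gauss} only through polynomial decay of high order. We do not treat the slowly decaying kernels allowed in \cite{DuongRobinson}, and our constants are not dimension-free.

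The substantial implication is that UMD gives the \(H^\infty\)-calculus. For a regular kernel, functions which are almost invariant under the semigroup are almost constant on small balls, and this permits a comparison with martingales. Under \eqref{eq:Gauss} they can be very rough: the bound is unaffected by conjugation with any measurable unimodular function. There may also be several independent such functions, and their number may vary with position and scale. The kernel estimate does, however, bound this number. We remove the functions one at a time by stopping time arguments, using the UMD property at each stage.

The bound on their number is a volume argument of the kind used for harmonic functions of polynomial growth \cite{ColdingMinicozzi} and in multiplicative ergodic theory \cite{Ruelle}. The nested stopping times were suggested by Simon's factorisation forests \cite{Simon}. We also borrow random cubes and good points from \cite{Hytonen-Tb,NTV}, the comparison of neighbouring cubes from \cite{Figiel}, and conical square functions from \cite{HNP}. The necessity statements adapt Bourgain's separation of scales \cite{Bourgain83}, which is also used in \cite{Neerven-Stein}.

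\smallskip
Section~\ref{sec:preliminaries} collects the facts on Gaussian sums that we need. The martingale inequality for cocycles is proved in Section~\ref{sec:cocycles}. Section~\ref{sec:heat} contains the statement and the proof of the main theorem.

\section{Gaussian sums and \texorpdfstring{\(R\)}{R}-boundedness}
\label{sec:preliminaries}

All spaces are complex, and \(1<p<\infty\) is fixed. We refer to \cite{HNVW1,HNVW2} for UMD spaces, \(K\)-convexity, \(R\)-boundedness and the \(H^\infty\)-calculus. The angles of sectoriality, of \(R\)-sectoriality and of the calculus are denoted by \(\omega\), \(\omega_R\) and \(\omega_{H^\infty}\), and \(\Sigma_\sigma=\{z\ne0:\,|\arg z|<\sigma\}\). Constants implied by \(\lesssim\) may depend on \(p\), on \(X\) and on the constants in the hypotheses. They never depend on the number of terms in a sum or on the choice of a filtration.

Let \(H\) be a Hilbert space, and let \(u=\sum_ih_i\otimes x_i\in H\otimes X\) with \((h_i)\) orthonormal. We put
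\[
 |u|:=\Bigl(\E\Bigl\|\sum_i\gamma_ix_i\Bigr\|^2\Bigr)^{1/2},
\]
where the \(\gamma_i\) are independent standard Gaussian variables. For \(S\in\calL(H_1,H_2)\) we write \(Su\) for \((S\otimes I)u\). The \emph{ideal property} states that \(|Su|\le\|S\|\,|u|\). Moreover, \(|\langle u,v\rangle|\le|u||v|\) for \(v\in H^*\otimes X^*\); see \cite[Chapter~9]{HNVW2}.

For a function \(F\) with values in \(H\otimes X\), we write \(\|F\|\) for the \(L^p\)-norm of \(|F|\). A finite sequence \((F_i)\) of such functions is regarded as one function with values in \((\bigoplus_iH)\otimes X\), and this defines \(\|(F_i)\|\). The ideal property can be applied pointwise, with an operator which depends on the point. By density, it will be enough to consider functions with values in \(H\otimes X_0\), where \(X_0\subseteq X\) is finite-dimensional.

Suppose that \(X\) is \(K\)-convex. Then Gaussian and Rademacher sums are comparable, so a family of operators on \(L^p(X)\) is \(R\)-bounded precisely when \(\|(T_if_i)\|\lesssim\|(f_i)\|\) for all choices of \(T_i\) from the family. Also, \(\|(f_i)\|\) is equivalent to the supremum of \(|\sum_i\langle f_i,g_i\rangle|\) over the \(X^*\)-valued sequences \((g_i)\) of norm one for the exponent \(p'\).

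The space \(X\) has the \emph{Stein property} if the conditional expectations of every filtration are \(R\)-bounded on \(L^p(X)\), with a bound independent of the filtration. UMD spaces have this property \cite[Theorem~4.2.23]{HNVW1}, and it implies \(K\)-convexity \cite[Lemma~4]{Eskenazis}. It can be tested on the coordinate filtrations of the cubes \(\{-1,1\}^n\), it does not depend on \(p\), and it passes to \(X^*\) \cite[Theorems~3.1 and~3.2, Proposition~3.5]{Neerven-Stein}. Expansion in an orthonormal basis of \(H\) shows that it gives
\begin{equation}
\label{eq:Stein}
 \|(\E_{k(i)}F_i)\|\lesssim\|(F_i)\|
\end{equation}
for the conditional expectations \(\E_k\) of any \(\sigma\)-finite filtration, any indices \(k(i)\), and any \(H\otimes X\)-valued functions \(F_i\).

\begin{lemma}
\label{lem:UMD}
Let \(X\) be UMD. There is \(q<\infty\) such that the following hold for every \(\sigma\)-finite filtration \((\calG_i)\).
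\begin{enumerate}[\rm(1)]
\item\label{it:rank} If \((z_i)\) is a martingale difference sequence whose values are tensors of rank at most \(r\) in \(H\otimes X\), then \(\|\sum_iz_i\|\lesssim r\|(z_i)\|\).
\item\label{it:thin} If \(y_i\) is \(X\)-valued and \(\calG_{i-1}\)-measurable, and \(U_i\in\calG_i\) satisfies \(\E(\one_{U_i}|\calG_{i-1})\le\epsilon\), then \(\|(\one_{U_i}y_i)\|\lesssim\epsilon^{1/q}\|(y_i)\|\).
\end{enumerate}
\end{lemma}

\begin{proof}
Choose \(q>p\) such that \(X\) has cotype strictly smaller than \(q\). Let \((\varepsilon_i)\) be a Rademacher sequence. By \cite[Lemma~3.1]{HytonenVeraar},
\begin{equation}
\label{eq:cotype}
 \Bigl\|\sum_i\varepsilon_i\xi_ix_i\Bigr\|_{L^q}
 \lesssim\sup_i\|\xi_i\|_{L^q}\Bigl\|\sum_i\varepsilon_ix_i\Bigr\|_{L^q}
\end{equation}
for all \(x_i\in X\) and all scalar sequences \((\xi_i)\) independent of \((\varepsilon_i)\). The \(\xi_i\) need not be independent of each other.

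\ref{it:rank}: Let \(W\) be an isonormal Gaussian process over \(H\). The map \(h\otimes x\mapsto W(h)x\) embeds \(H\otimes X\) isometrically into the UMD space \(L^2(X)\). Hence \(\|\sum_iz_i\|^p\lesssim\E\|\sum_i\varepsilon_iz_i\|^p\). At a given point, write \(z_i=\sum_{\nu\le r}h_{i\nu}\otimes x_{i\nu}\) with \((h_{i\nu})_\nu\) orthonormal for each \(i\). For fixed \(\nu\), we apply \eqref{eq:cotype} with \(\xi_i=W(h_{i\nu})\). This bounds the contribution of the \(\nu\)th terms by a multiple of \(|(x_{i\nu})_i|\le|(z_i)|\). It remains to sum over \(\nu\) and integrate.

\ref{it:thin}: Let \((\zeta_i)\) be independent and uniform on \([0,1]\), and let \(\xi_i\) be the indicator of \(\{\zeta_i\le\E(\one_{U_i}|\calG_{i-1})\}\). The martingale differences \(\varepsilon_i\one_{U_i}y_i\) and \(\varepsilon_i\xi_iy_i\) have the same conditional distributions in the enlarged filtration. By the theorem of Hitczenko and McConnell on tangent sequences \cite[Section~4.4]{HNVW1}, their sums have comparable \(L^p\)-norms. The assertion follows from \eqref{eq:cotype}, applied at each point in the variables \((\zeta_i)\).
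\end{proof}

\section{A martingale inequality for cocycles}
\label{sec:cocycles}

In this section \(X\) is UMD, and \((\calF_k)_{k=0}^n\) is a filtration generated by countable partitions into sets of finite positive measure. All functions are \(\calF_n\)-measurable.

A \emph{subdivision} is a sequence of stopping times \(0=\tau_0\le\tau_1\le\cdots\le n\) which increases strictly until it reaches \(n\). The \(\tau_i\) are its \emph{division points}, and the integer intervals \((\tau_{i-1},\tau_i]\) are its \emph{blocks}. For \(l<n\), we write \(l^+\) for the first division point greater than \(l\).

\subsection{A Carleson estimate on blocks}

\begin{lemma}
\label{lem:Carleson}
Fix a subdivision. Let \((c_k)_{k=1}^n\) be an adapted \(H^*\)-valued sequence such that \(|c_k|\le1\) and
\[
 \E_l\sum_{l<k\le l^+}|c_k|^2\le1,\qquad 0\le l<n.
\]
Then every adapted \(H\otimes X\)-valued sequence \((F_k)\) satisfies
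\[
 \Bigl\|\Bigl(\sum_{\tau_{i-1}<k\le\tau_i}c_kF_k\Bigr)_i\Bigr\|\lesssim\|(F_k)\|.
\]
\end{lemma}

\begin{proof}
We refine the subdivision. Put \(\sigma_0=0\). If \(\sigma_{l-1}<n\), let \(\sigma_l\) be the first \(k>\sigma_{l-1}\) which is a division point or satisfies \(\sum_{\sigma_{l-1}<j\le k}|c_j|^2>2\); otherwise put \(\sigma_l=n\). The functions \(y_l=\sum_{\sigma_{l-1}<k\le\sigma_l}c_kF_k\) are \(\calF_{\sigma_l}\)-measurable, and \(\|(y_l)\|\le\sqrt3\,\|(F_k)\|\) by the ideal property. By Chebyshev's inequality, the conditional probability given \(\calF_{\sigma_{l-1}}\) that \(\sigma_l\) is not a division point is at most \(1/2\).

For \(m\ge0\), let \(U_{l,m}\) be the event that \(\sigma_{l+m}\) is a division point and \(\sigma_l,\ldots,\sigma_{l+m-1}\) are not. It belongs to \(\calF_{\sigma_{l+m}}\), and its conditional probability given \(\calF_{\sigma_l}\) is at most \(2^{1-m}\). For fixed \(m\), each block contains at most one non-empty interval \((\sigma_{l-1},\sigma_l]\) for which \(U_{l,m}\) occurs. The norm to be estimated is therefore at most \(\sum_m\|(\one_{U_{l,m}}y_l)_l\|\). We split the indices \(l\) into residue classes modulo \(m+1\) and apply Lemma~\ref{lem:UMD}\ref{it:thin} to each class. This bounds the sum by a multiple of \(\sum_m(m+1)2^{-m/q}\|(y_l)\|\).
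\end{proof}

\subsection{The cocycle inequality}

For \(G\in\calL(H)\), let \(s_i(G)\) be the distance from \(G\) to the operators of rank less than \(i\). Equivalently, \(s_i(G)\) is the supremum of \(\min\{|Gh|:\,h\in W,\ |h|=1\}\) over the \(i\)-dimensional subspaces \(W\). Restriction to subspaces of dimension \(r\) shows that the exterior power of \(G\) satisfies
\begin{equation}
\label{eq:exterior}
 s_r(G)^r\le\|{\textstyle\bigwedge^r}G\|\le s_1(G)\cdots s_r(G).
\end{equation}

We consider \(\calF_k\)-measurable \(\calL(H)\)-valued functions \(R_{j,k}\), \(0\le j\le k\le n\), with \(R_{k,k}=I\) and \(R_{k,l}R_{j,k}=R_{j,l}\). We assume that, for some \(K\ge1\) and \(0<\eta<1\),
\begin{equation}
\label{eq:cocycle}
 \|R_{j,k}\|\le K,\qquad s_i(R_{j,k})\le K(i^{-1/2}+\eta^{k-j}),\qquad j<k,\quad i\ge1.
\end{equation}
Let \((d_k)_{k=1}^n\) be an adapted \(H\otimes X\)-valued sequence in \(L^p\), and put
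\[
 u_{j,k}:=\sum_{j<l\le k}R_{l,k}d_l.
\]
The coefficient of \(d_l\) depends on the future, so these sums need not be martingales even if the \(d_l\) are martingale differences. We compare them with sums whose coefficients are adapted.

\begin{definition}
\label{def:drift}
Given a subdivision \((\tau_i)\), let \(\rho_i\) be integer-valued functions with \(\tau_{i-1}\le\rho_i\le\tau_i\), and let \(\lambda_i\) be functions with values in the unit ball of \(H^*\). Neither is required to be adapted. Put
\[
 \beta_k:=\E_k\Bigl(\sum_i\one_{\{\tau_{i-1}<k\le\rho_i\}}\lambda_iR_{k,\rho_i}\Bigr).
\]
The \emph{drift} \(\mathfrak D\) of \((d_k)\) is the supremum, over all these choices, of
\[
 \Bigl\|\Bigl(\sum_{\tau_{i-1}<k\le\tau_i}\beta_kd_k\Bigr)_i\Bigr\|.
\]
\end{definition}

\begin{theorem}[Cocycle inequality]
\label{thm:cocycle}
Under the assumption \eqref{eq:cocycle},
\[
 \|u_{0,n}\|\le C\bigl(\|(d_k)\|+\mathfrak D\bigr),
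\]
where \(C\) depends only on \(p\), \(X\), \(K\) and \(\eta\).
\end{theorem}

\begin{proof}
For a subdivision \((\tau_i)\) we write
\[
 \calG_i=\calF_{\tau_i},\qquad G_{i,j}=R_{\tau_i,\tau_j},\qquad G_i=G_{i-1,i},\qquad y_i=u_{\tau_{i-1},\tau_i}.
\]
Put \(\epsilon_r=\frac12(8K^3)^{-r}\). We call the subdivision \emph{\(r\)-regular} if \(s_{r+1}(G_i)<\epsilon_r\) on \(\{\tau_i<n\}\) for all \(i\ge1\). By downward induction on \(r\), we construct \(r\)-regular subdivisions for which
\begin{equation}
\label{eq:induction}
 \|(y_i)\|\lesssim\|(d_k)\|+\mathfrak D.
\end{equation}
The case \(r=0\) proves the theorem. Indeed, if \(N\) is the number of non-empty blocks at a given point, then \(u_{0,n}=\sum_{i\le N}G_{i,N}y_i\) and \(\|G_{i,N}\|\le K2^{i+1-N}\), so the ideal property gives \(|u_{0,n}|\lesssim|(y_i)|\).

\smallskip
\emph{Step 1: The initial subdivision.} Choose \(\ell\) with \(K\eta^\ell\le1/4\), and \(r_0\) such that the mean of \(Ki^{-1/2}\) over \(1\le i\le r_0+1\) is at most \(1/4\). By \eqref{eq:exterior}, \eqref{eq:cocycle} and the arithmetic--geometric mean inequality, \(\|\bigwedge^{r_0+1}R_{k,k+\ell}\|\le2^{-(r_0+1)}\). Exterior powers are multiplicative, so
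\[
 s_{r_0+1}(R_{k,k+m\ell})\le2^{-m},\qquad m\ge1.
\]
Fix \(m\) with \(2^{-m}<\epsilon_{r_0}\). Then \(\tau_i=\min\{im\ell,n\}\) is \(r_0\)-regular, and \(\|(y_i)\|\le K\sqrt{m\ell}\,\|(d_k)\|\). The numbers \(r_0\), \(\ell\) and \(m\) depend only on \(K\) and \(\eta\).

\smallskip
\emph{Step 2: Grouping the blocks.} Let \(1\le r\le r_0\), and let \((\tau_i)\) be \(r\)-regular and satisfy \eqref{eq:induction}. We collect the indices of the non-empty blocks into consecutive groups \((a,b]\). The first group has \(a=0\). Given \(a\), we let \(b\) be the first index after \(a\) for which \(\tau_b=n\) or \(s_r(G_{a,b})<\epsilon_{r-1}\). The endpoints \(\tau_b\) form an \((r-1)\)-regular subdivision. Its block sums are the functions \(Y=\sum_{a<i\le b}G_{i,b}y_i\), and we must prove \eqref{eq:induction} for them.

\smallskip
\emph{Step 3: Invariant subspaces within a group.} Fix a point and a group. For \(a<j<b\) we have \(s_{r+1}(G_j)<\epsilon_r\) and \(s_r(G_{a,j})\ge\epsilon_{r-1}\). Choose orthogonal projections \(\Pi_j\) of rank \(r\) such that \(\|(I-\Pi_j)G_j\|\le\epsilon_r\). Let \(\Phi_{a+1}\) be an isometry from \(\C^r\) onto the range of \(\Pi_{a+1}\), and put \(\Phi_j=G_{a+1,j}\Phi_{a+1}\). All choices with index \(j\) are made to be constant on the atoms of \(\calG_j\).

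Since \(\|G_{a,j}-\Phi_j\Phi_{a+1}^*G_{a+1}\|\le K\epsilon_r\le\epsilon_{r-1}/2\), we have \(s_r(\Phi_j)\ge\epsilon_{r-1}/(2K)\). Thus \(\Phi_j\) has a left inverse \(L_j\) for which \(\pi_j:=\Phi_jL_j\) is an orthogonal projection and
\[
 \|L_j\|\le2K/\epsilon_{r-1}.
\]
Let \(a+2\le j<b\). From \(\pi_j=G_j\Phi_{j-1}L_j\) we obtain
\[
 \|(I-\Pi_j)\pi_j\|\le2K^2\epsilon_r/\epsilon_{r-1}=1/(4K).
\]
The two projections have the same finite rank, so \(\|(I-\pi_j)\Pi_j\|=\|(I-\Pi_j)\pi_j\|\). Consequently,
\[
 \|(I-\pi_j)G_j\|\le\epsilon_r+\tfrac14\le\tfrac12.
\]
The relation \(\Phi_j=G_j\Phi_{j-1}\) also gives
\[
 (I-\pi_j)G_j=(I-\pi_j)G_j(I-\pi_{j-1}),\qquad
 L_jG_j-L_{j-1}=L_jG_j(I-\pi_{j-1}).
\]
By iteration,
\begin{alignat}{2}
 \|(I-\pi_j)G_{i,j}\|&\le2^{i-j},&\qquad&a<i\le j<b,\label{eq:transient}\\
 \|L_jG_{i,j}-L_{j-1}G_{i,j-1}\|&\lesssim2^{i-j},&&a<i<j<b.\label{eq:persistent}
\end{alignat}

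Put \(\Lambda_i=L_{b-1}G_{i,b-1}\) for \(a<i<b\). For \(i=b\), and for empty blocks, put \(\Lambda_i=0\). Then
\[
 Y=y_b+G_b\sum_{a<i<b}(I-\pi_{b-1})G_{i,b-1}y_i+G_b\Phi_{b-1}\sum_{a<i\le b}\Lambda_iy_i,
\]
where the last two terms are absent if \(b=a+1\). By \eqref{eq:transient} and the ideal property, the first two terms, taken over all groups, form a sequence of norm \(\lesssim\|(y_i)\|\). Let \(\nu(i)\) be the number of the group containing \(i\), and let \((e_\nu)\) be the standard basis of \(\ell^2\). It remains to show that
\begin{equation}
\label{eq:remaining}
 \Bigl\|\sum_ie_{\nu(i)}\otimes\Lambda_iy_i\Bigr\|\lesssim\|(y_i)\|+\mathfrak D.
\end{equation}

\smallskip
\emph{Step 4: The martingale decomposition.} For \(m\ge0\), the operator \(L_jG_{i,j}\) with \(j=\min\{i+m,b-1\}\), taken to be zero if \(i=b\), is \(\calG_{i+m}\)-measurable. By \eqref{eq:persistent}, its distance from \(\Lambda_i\) is \(\lesssim2^{-m}\). Hence
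\[
 \Lambda_{i,m}:=\E(\Lambda_i|\calG_{i+m})-\E(\Lambda_i|\calG_{i+m-1})
 \quad\text{satisfies}\quad\|\Lambda_{i,m}\|\lesssim2^{-m},\qquad m\ge1.
\]
Define
\[
 \beta_k=\E_k\Bigl(\sum_i\one_{\{\tau_{i-1}<k\le\tau_i\}}\Lambda_iR_{k,\tau_i}\Bigr),
 \qquad v_i=\sum_{\tau_{i-1}<k\le\tau_i}\beta_kd_k.
\]
Up to a constant factor, each of the \(r\) coordinates of \(\beta_k\) has the form in Definition~\ref{def:drift} for both subdivisions. For the old one we take \(\rho_i=\tau_i\) and a coordinate of \(\Lambda_i\). For the new one we take \(\rho=\tau_{b-1}\) and a coordinate of \(L_{b-1}\). Therefore
\begin{equation}
\label{eq:two-drifts}
 \|(v_i)\|+\Bigl\|\sum_ie_{\nu(i)}\otimes v_i\Bigr\|\lesssim\mathfrak D.
\end{equation}

For \(U\in\calG_{i-1}\), the function \(\one_U\one_{\{\tau_{i-1}<k\le\tau_i\}}d_k\) is \(\calF_k\)-measurable. It follows that \(\E(\Lambda_iy_i-v_i|\calG_{i-1})=0\). Since \(y_i\) and \(v_i\) are \(\calG_i\)-measurable, \(z_i:=\E(\Lambda_i|\calG_i)y_i-v_i\) is a martingale difference sequence, and
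\[
 \Lambda_iy_i=v_i+z_i+\sum_{m\ge1}\Lambda_{i,m}y_i.
\]
For fixed \(m\), the sequence \((\Lambda_{i,m}y_i)_i\) is a martingale difference sequence for \((\calG_{i+m})_i\). As \(\nu(i)\) is \(\calG_{i-1}\)-measurable, these sequences remain martingale differences after tensoring with \(e_{\nu(i)}\). Their values have rank at most \(r\). Lemma~\ref{lem:UMD}\ref{it:rank} bounds their sums by multiples of \(\|(y_i)\|+\|(v_i)\|\) and \(2^{-m}\|(y_i)\|\), respectively. Together with \eqref{eq:two-drifts}, this proves \eqref{eq:remaining} and completes the induction.
\end{proof}

\section{Operators with heat kernel bounds}
\label{sec:heat}

Let \((M,d)\) be a metric space with a Borel measure \(\mu\). We assume that the volumes \(V(x,r)=\mu(B(x,r))\) are finite and positive, and that there is an integer \(D\ge1\) with
\[
 V(x,\lambda r)\le C\lambda^DV(x,r),\qquad x\in M,\quad r>0,\quad\lambda\ge1.
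\]
Let \(\Omega\subseteq M\) be a Borel set of positive measure. Functions and kernels on \(\Omega\) are extended by zero. For an integral operator \(S\) with kernel \(S(x,y)\), put
\[
 [S]_{r,N}:=\operatorname*{ess\,sup}_{x,y}\,|S(x,y)|\,V(x,r)\bigl(1+d(x,y)/r\bigr)^N.
\]
We say that the operators of a family are \emph{localised}, each at its own scale \(r\), if for every \(N\) the quantities \([S]_{r,N}\) are bounded over the family. Since \(V(y,r)\lesssim(1+d(x,y)/r)^DV(x,r)\), the transposes \(S^{\mathsf t}\) are then localised too. Localised operators are uniformly bounded on \(L^q(\Omega;X)\) for \(1\le q\le\infty\), and they satisfy
\begin{equation}
\label{eq:localised}
 |Sf|\lesssim\Max f,\qquad\|S(x,\cdot)\|_{L^2}\lesssim V(x,r)^{-1/2},
\end{equation}
where \(\Max\) is the Hardy--Littlewood maximal operator of \(M\).

Our hypothesis on \(A\) is the following. Its kernel condition is implied by \eqref{eq:Gauss}.
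\begin{enumerate}[label=\rm(K)]
\item\label{K} The operator \(-A\) generates a bounded analytic \(C_0\)-semigroup \((T(t))_{t\ge0}\) on \(L^2(\Omega)\), and for some \(\kappa>0\) the operators \(T(t)\), \(t>0\), are localised at the scales \(t^{1/\kappa}\).
\end{enumerate}
The operators \(T(t)\otimes I\) then form a bounded semigroup on \(L^p(\Omega;X)\). It is strongly continuous, by H\"older's inequality and the bounds on \(L^1\) and \(L^\infty\). We denote its generator by \(-A_X\). We say that \(A_X\) has \emph{maximal regularity} if the mild solution of \(u'+A_Xu=f\), \(u(0)=0\), satisfies \(\|A_Xu\|\le C\|f\|\) in \(L^p(\mathbb R_+;L^p(\Omega;X))\).

\begin{theorem}[Heat kernel bounds and the geometry of \(X\)]
\label{thm:main}
Let \(A\) satisfy \ref{K}, where \(\mu\) has no atoms in \(\Omega\). Let \(X\) be a Banach space and let \(1<p<\infty\).
\begin{enumerate}[\rm(1)]
\item\label{it:R} \(A_X\) is \(R\)-sectorial if and only if \(X\) has the Stein property. In this case \(\omega_R(A_X)\le\omega(A)\).
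\item\label{it:MR} \(A_X\) has maximal regularity if and only if \(X\) is UMD.
\item\label{it:H} Suppose that \(A\) has a bounded \(H^\infty\)-calculus on \(L^2(\Omega)\). Then \(A_X\) has a bounded \(H^\infty\)-calculus if and only if \(X\) is UMD. In this case \(\omega_{H^\infty}(A_X)\le\omega(A)\).
\end{enumerate}
The absence of atoms is needed only for the `only if' parts.
\end{theorem}

\subsection{Complex times}

The following lemma is a variant of a standard fact; compare \cite{DuongRobinson}.

\begin{lemma}
\label{lem:complex}
Assume \ref{K} and let \(0<\sigma<\pi/2-\omega(A)\). The operators \(T(z)\), \(z\in\Sigma_\sigma\), are localised at the scales \(|z|^{1/\kappa}\). For each \(j\ge1\), the operators \((tA)^jT(t)\) are localised at the scales \(t^{1/\kappa}\).
\end{lemma}

\begin{proof}
Choose a connected open set \(U\), relatively compact in \(\Sigma_{\pi/2-\omega(A)}\), which contains \([1,2]\) and the arc \(\{e^{i\phi}:\,|\phi|\le\sigma\}\). Choose \(\epsilon>0\) such that \(U-2\epsilon\) is also relatively compact in this sector. Let \(t=r^\kappa\). The factorisation
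\[
 T(t\zeta)=T(\epsilon t)\,T(t(\zeta-2\epsilon))\,T(\epsilon t)
\]
and \eqref{eq:localised} show that \(T(t\zeta)\) has a kernel which is holomorphic in \(\zeta\in U\) and bounded by a multiple of \((V(x,r)V(y,r))^{-1/2}\). For \(\zeta\in[1,2]\), hypothesis \ref{K} gives the additional factor \((1+d(x,y)/r)^{-N}\) for every \(N\). By the two-constants theorem, on the arc we gain the factor \((1+d(x,y)/r)^{-\vartheta N}\), with \(\vartheta>0\) independent of \(N\). This proves the first assertion, and the second follows from Cauchy's formula.
\end{proof}

\subsection{Random cubes and \texorpdfstring{\(R\)}{R}-boundedness}

We use the random dyadic cubes of \cite[Section~2]{AuscherHytonen} and \cite{HytonenKairema}. There are constants \(0<\delta<1\) and \(c_0,C_0,\alpha>0\), depending only on the doubling constants, and a random sequence \((\calD_k)_{k\in\mathbb Z}\) of countable Borel partitions of \(M\), with the following properties. The partition \(\calD_{k+1}\) refines \(\calD_k\). Each \(Q\in\calD_k\) has a centre \(z_Q\) with
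\[
 B(z_Q,c_0\delta^k)\subseteq Q\subseteq B(z_Q,C_0\delta^k).
\]
If \(Q_k(y)\) denotes the cube of \(\calD_k\) containing \(y\), then
\[
 \mathbf P\bigl(d(y,M\setminus Q_k(y))<\epsilon\delta^k\bigr)\le C_0\epsilon^\alpha,\qquad\epsilon>0.
\]
We write \(\calF_k=\sigma(\calD_k)\). By doubling, there is an integer \(b\ge2\) such that the measure of a cube is at most \(b\) times that of any of its children. In particular, a cube has at most \(b\) children.

A point \(y\) is \emph{\(k\)-good} if \(B(y,a_0\delta^{k-j/2})\subseteq Q_{k-j}(y)\) for all \(j\ge0\). We fix \(a_0>0\) so small that \(C_0\sum_j(a_0\delta^{j/2})^\alpha\le1/2\). Every point is then \(k\)-good with probability at least \(1/2\). Let \(\chi_k(y)\) be the indicator of this event divided by its probability, so that \(0\le\chi_k\le2\) and \(\mathbf E\chi_k=1\).

Let \(j_k(x,y)\) be the least \(j\ge0\) with \(Q_{k-j}(x)=Q_{k-j}(y)\), and \(\infty\) if there is none. If one of the points \(x,y\) is \(k\)-good, then \(j=j_k(x,y)\) is finite and \(1+d(x,y)/\delta^k\gtrsim\delta^{-j/2}\). Put \(\theta=(2b^2)^{-1}\), and fix an integer \(N_0>2D\) with \(b\delta^{N_0/2}\le\theta\). For such \(x,y\) we obtain
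\begin{equation}
\label{eq:good}
 \frac{(1+d(x,y)/\delta^k)^{-N_0}}{\min\{\mu(Q_k(x)),\mu(Q_k(y))\}}
 \lesssim\frac{\theta^j}{\mu(Q_{k-j}(x))},\qquad j=j_k(x,y).
\end{equation}

A strongly measurable kernel \(B(x,y)\in\calL(H_1,H_2)\) will be called a \emph{dyadic kernel of generation \(k\)} if it is constant in \(x\) on each cube of \(\calD_k\) and
\[
 \|B(x,y)\|\le\frac{\theta^j}{\mu(Q_{k-j}(x))},\qquad j=j_k(x,y),
\]
the right-hand side being zero for \(j=\infty\). We write \(B^j=\one_{\{j_k=j\}}B\), and use the same letters for the integral operators with these kernels.

\begin{lemma}
\label{lem:dyadic-kernel}
Let \(X\) have the Stein property, and let \(B_i\) be dyadic kernels of arbitrary generations \(k(i)\). Then \(\|(B_i^jF_i)\|\lesssim(\theta b)^j\|(F_i)\|\) for \(j\ge0\). In particular, \(\|(B_iF_i)\|\lesssim\|(F_i)\|\).
\end{lemma}

\begin{proof}
In each cube of generation \(k(i)-j\), number the subcubes of generation \(k(i)\). There are at most \(b^j\) of them. If \(U_{i,\nu}\) is the union of all subcubes numbered \(\nu\), then
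\[
 B_i^jF_i=\theta^j\sum_{\nu\le b^j}\one_{U_{i,\nu}}\E_{k(i)-j}(\Gamma_{i,\nu}F_i),
\]
where the \(\Gamma_{i,\nu}\) are functions with values in the unit ball of \(\calL(H_1,H_2)\). For each \(\nu\) we apply the ideal property and \eqref{eq:Stein}.
\end{proof}

From now on \(H=L^2(\Omega)\). We define \(C_k:H\to L^2(M;H)\) by
\[
 (C_kh)(x):=\mu(Q)^{-1/2}\one_Q\chi_k^{1/2}h,\qquad Q=Q_k(x).
\]
Then \(C_k^*C_k\) is multiplication by \(\chi_k\), and hence
\begin{equation}
\label{eq:reproducing}
 \mathbf E\,C_k^*C_k=I.
\end{equation}
For an integral operator \(S\), the operator \(C_kS\) has the \(H\)-valued kernel \((C_kS(\cdot,y))(x)\). Its norm is at most \(\sqrt2\) times the essential supremum of \(|S(z,y)|\) over the \(k\)-good points \(z\in Q_k(x)\). By \eqref{eq:good}, it is a multiple of a dyadic kernel. If \(X\) has the Stein property, Lemma~\ref{lem:dyadic-kernel} therefore gives
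\begin{equation}
\label{eq:conical}
 \|(C_{k(i)}S_if_i)\|\lesssim\sup_i\,[S_i]_{\delta^{k(i)},N_0}\,\|(f_i)\|,
\end{equation}
uniformly over the realisations of the cubes.

\begin{proposition}[Products of two kernels]
\label{prop:Rbounded}
Let \(X\) have the Stein property. The family of all products \(\widetilde SS\) such that \([S]_{r,N_0}\le1\) and \([\widetilde S^{\mathsf t}]_{r,N_0}\le1\) for some \(r>0\) is \(R\)-bounded on \(L^p(\Omega;X)\).
\end{proposition}

\begin{proof}
Given such products \(\widetilde S_iS_i\), choose \(k(i)\) with \(\delta^{k(i)+1}<r_i\le\delta^{k(i)}\). For \(f_i\in(L^p\cap L^2)\otimes X\) and \(g_i\in(L^{p'}\cap L^2)\otimes X^*\), the identity \(\mathbf E\chi_k=1\) gives
\[
 \sum_i\langle\widetilde S_iS_if_i,g_i\rangle
 =\mathbf E\int_M\sum_i\langle C_{k(i)}S_if_i,\,C_{k(i)}\widetilde S_i^{\mathsf t}g_i\rangle\dd\mu,
\]
where \(H\) is paired bilinearly with itself. By H\"older's inequality and \eqref{eq:conical}, applied to \((X,p)\) and to \((X^*,p')\), the modulus of this expression is at most a multiple of \(\|(f_i)\|\,\|(g_i)\|\). The assertion follows from the \(K\)-convexity of \(X\).
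\end{proof}

\subsection{The square function estimate}

Let \(\psi(z)=ze^{-3z}\). For \(t_0\in[\delta^\kappa,1]\) and \(k\in\mathbb Z\), put \(t_k=t_0\delta^{\kappa k}\).

\begin{proposition}
\label{prop:square}
Let \(X\) be UMD, and let \(A\) satisfy \ref{K} and have a bounded \(H^\infty\)-calculus on \(L^2(\Omega)\). Then, uniformly in \(t_0\) and in the finite range of indices,
\begin{equation}
\label{eq:square}
 \Bigl\|\sum_k\psi(t_kA_X)f_k\Bigr\|\lesssim\|(f_k)\|,
 \qquad\|(\psi(t_kA_X)f)_k\|\lesssim\|f\|.
\end{equation}
\end{proposition}

\begin{proof}
The transpose of \(A\) satisfies the same hypotheses, and \(X^*\) is UMD. By duality it suffices to prove the first estimate. Nothing below depends on where the numbering of the generations starts, so we let \(1\le k\le n\).

Fix a realisation of the cubes and put \(\Psi_k=t_kAT(t_k)\). For \(\calF_k\)-measurable functions \(F_k\in L^p\cap L^2\) with values in \(H\otimes X\), we set \(h_k=C_k^*F_k\) and prove that
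\begin{equation}
\label{eq:synthesis}
 g:=\sum_{k=1}^nT(t_k)\Psi_kh_k\quad\text{satisfies}\quad\|g\|\lesssim\|(F_k)\|.
\end{equation}
The proposition follows by taking \(F_k=C_kT(t_k)f_k\), using \eqref{eq:conical}, and averaging over the cubes by means of \eqref{eq:reproducing}.

\smallskip
\emph{Step 1: The cocycle.} For \(Q\in\calD_k\), consider the weight
\[
 w_Q(z):=\mu(Q)^{-1}\bigl(1+d(z,z_Q)/\delta^k\bigr)^{-2N_0}.
\]
We have \(\int|f|w_Q\dd\mu\lesssim\Max f(x)\) for \(x\in Q\), and in particular \(\int w_Q\dd\mu\lesssim1\). Moreover, \(w_Q(z)/w_Q(z')\le(1+d(z,z')/\delta^k)^{2N_0}\). Hence \(w_Q^{1/2}Sw_Q^{-1/2}\) is localised at scale \(\delta^k\) whenever \(S\) is.

For \(x\in M\), write \(w_k=w_{Q_k(x)}\), and define
\[
 R_{j,k}(x):=w_k^{1/2}T(t_j-t_k)w_j^{-1/2},\qquad d_k(x):=w_k^{1/2}\Psi_kh_k.
\]
Both are \(\calF_k\)-measurable functions of \(x\), and the semigroup law gives \(R_{k,l}R_{j,k}=R_{j,l}\). For \(j<k\) we have \(t_j-t_k\eqsim t_j\), so \(R_{j,k}=(w_k/w_j)^{1/2}S\) with \(S\) localised at scale \(\delta^j\).

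Let \(Q^*\) be the ball of radius \(2C_0\delta^j\) about the centre of \(Q_j(x)\). On \(Q^*\) we have \(w_j(z)V(z,\delta^j)\eqsim1\). By \eqref{eq:localised}, the square of the Hilbert--Schmidt norm of \(\one_{Q^*}R_{j,k}\) is therefore \(\lesssim\int w_k\dd\mu\lesssim1\). Outside \(Q^*\), the distances to the centres of \(Q_j(x)\) and \(Q_k(x)\) are comparable, and
\[
 \frac{w_k}{w_j}\lesssim\frac{\mu(Q_j(x))}{\mu(Q_k(x))}\,\delta^{2N_0(k-j)}\lesssim\delta^{k-j}.
\]
Thus \eqref{eq:cocycle} holds with \(\eta=\delta^{1/2}\).

In the notation of Section~\ref{sec:cocycles},
\[
 u_{0,k}(x)=w_k^{1/2}g_k,\qquad\text{where }g_k:=\sum_{l\le k}T(t_l-t_k)\Psi_lh_l.
\]
We have \(g=T(t_n)g_n\). For almost every \(x\in\Omega\), this gives
\[
 g(x)=w_n(x)^{-1/2}\bigl(w_n^{1/2}T(t_n)w_n^{-1/2}u_{0,n}(x)\bigr)(x).
\]
By \eqref{eq:localised}, the right-hand side is obtained by applying to \(u_{0,n}(x)\) a functional on \(H\) of norm \(\lesssim1\). Hence \(\|g\|\lesssim\|u_{0,n}\|\).

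Finally, \(d_k=B_kF_k\), where
\[
 B_k(x,y)=\bigl(w_Q^{1/2}\Psi_kw_Q^{-1/2}\bigr)\circ\Bigl(\frac{w_Q\chi_k\one_I}{\mu(I)}\Bigr)^{1/2},
 \qquad Q=Q_k(x),\quad I=Q_k(y),
\]
and the second factor acts by multiplication. The first factor is uniformly bounded on \(H\). We estimate the second by \eqref{eq:good}, applied to \(z_Q\) and the \(k\)-good points of \(I\). This shows that \(B_k\) is a bounded multiple of a dyadic kernel of generation \(k\), so \(\|(d_k)\|\lesssim\|(F_k)\|\). By Theorem~\ref{thm:cocycle}, it remains to prove that \(\mathfrak D\lesssim\|(F_k)\|\).

\smallskip
\emph{Step 2: A scalar maximal estimate.} In this step we take \(X=\C\) and show that, for every cube \(Q\),
\begin{equation}
\label{eq:scalar}
 \int_Q\max_{j\le k}|u_{j,k}|\dd\mu\lesssim\mu(Q)^{1/2}\Bigl(\sum_k\|F_k\|_{L^2}^2\Bigr)^{1/2}.
\end{equation}
On a Hilbert space, a bounded \(H^\infty\)-calculus is bounded for every angle greater than \(\omega(A)\) \cite{McIntosh}. Applying it to the functions \(\sum_k\pm t_kze^{-2t_kz}\), taking adjoints and averaging over the signs, we find that \(\sum_k\|(T(t_k)\Psi_k)^*v\|_2^2\lesssim\|v\|_2^2\). Thus \(\|g\|_2^2\lesssim\sum_k\|h_k\|_2^2\le2\sum_k\|F_k\|_2^2\). Next,
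\[
 g_k-T(t_k)g=\sum_{l\le k}\int_{2t_l-t_k}^{2t_l+t_k}t_lA^2T(s)h_l\dd s-\sum_{l>k}t_lAT(t_k+2t_l)h_l.
\]
By Lemma~\ref{lem:complex}, the \(l\)th term is pointwise \(\lesssim\delta^{\kappa|k-l|}\Max h_l\). It follows that \(|g_k|\lesssim\varphi:=\Max g+\max_l\Max h_l\), and \(\|\varphi\|_2^2\lesssim\sum_k\|F_k\|_2^2\). Since \(u_{j,k}=u_{0,k}-R_{j,k}u_{0,j}\), we obtain \(|u_{j,k}|^2\lesssim\Max(\varphi^2)\). The weak type \((1,1)\) of \(\Max\) and Kolmogorov's inequality now give \eqref{eq:scalar}.

\smallskip
\emph{Step 3: Moving the drift to the input variable.} We return to general \(X\), and fix \((\tau_i)\), \((\rho_i)\), \((\lambda_i)\) and \((\beta_k)\) as in Definition~\ref{def:drift}. Note that \(|\beta_k|\le K\). If \(l\) is the last division point smaller than \(k\) at \(x\), we call \(P_k(x):=Q_l(x)\) the \emph{root} of \((x,k)\). Cubes of different generations are regarded as different, and \((e_P)\) is an orthonormal system indexed by the cubes. At each point, distinct blocks have distinct roots. The quantity to be estimated is therefore \(\|\sum_ke_{P_k}\otimes\beta_kd_k\|=\|\sum_{j\ge0}\sum_kZ_k^j\|\), where
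\[
 Z_k^j(x):=\int_Me_{P_k(x)}\otimes\beta_k(x)B_k^j(x,y)F_k(y)\dd\mu(y).
\]
We compare \(Z_k^j\) with the function obtained by integrating in the other variable,
\[
 \widetilde Z_k^j(y):=\int_Me_{P_k(x)}\otimes\beta_k(x)B_k^j(x,y)F_k(y)\dd\mu(x).
\]
Both are \(\calF_k\)-measurable. By Fubini's theorem they have the same integral over every cube of generation \(k-j\), so \(\E_{k-j}(Z_k^j-\widetilde Z_k^j)=0\). In particular, \(Z_k^0=\widetilde Z_k^0\). Their values have ranks at most \(1\) and \(b^j\), respectively. Lemma~\ref{lem:dyadic-kernel} and the ideal property give
\[
 \|(Z_k^j)_k\|\lesssim(\theta b)^j\|(F_k)\|,\qquad\|(\widetilde Z_k^j)_k\|\lesssim\theta^j\|(F_k)\|.
\]
For \(j\ge1\), we apply Lemma~\ref{lem:UMD}\ref{it:rank} to each residue class of \(k\) modulo \(j\) and obtain
\[
 \Bigl\|\sum_k(Z_k^j-\widetilde Z_k^j)\Bigr\|\lesssim j(\theta b^2)^j\|(F_k)\|=j2^{-j}\|(F_k)\|.
\]
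We are left with \(\sum_{j,k}\widetilde Z_k^j\). We split the integral defining \(\widetilde Z_k^j(y)\) according to whether \(P_k(x)=P_k(y)\) or not.

\smallskip
\emph{Step 4: Different roots.} For fixed \(y\) and \(j\), the part with \(P_k(x)\ne P_k(y)\) is \(\sum_{P,k}e_P\otimes a_{P,k}F_k(y)\), where
\[
 a_{P,k}=\one_{\{P\ne P_k(y)\}}\int_{\{P_k=P\}}\beta_k(x)B_k^j(x,y)\dd\mu(x)\in H^*.
\]
For every \(k\) we have \(\sum_P|a_{P,k}|\lesssim\theta^j\). We claim that for every \(P\) there are at most \(2j\) indices \(k\) with \(a_{P,k}\ne0\).

Let \(l\) be the generation of \(P\). If \(a_{P,k}\ne0\), then \(P_k(x)=P\ne P_k(y)\) for some \(x\in Q_{k-j}(y)\), and \(l<k\). At most \(j\) such indices satisfy \(k-j<l\). Suppose that \(l\le k-j\). The points \(x\) and \(y\) have the same cubes and the same division points up to time \(k-j\). Hence \(y\in P\), and \(l\) is a division point at \(y\). The next division point \(l^+(y)\) is smaller than \(k\), because \(P_k(y)\ne P\). It is greater than \(k-j\), because \(P_k(x)=P\). This again leaves at most \(j\) values of \(k\), which proves the claim.

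By Schur's test, the matrix \((a_{P,k})\) has operator norm \(\lesssim\sqrt j\,\theta^j\). The ideal property and summation over \(j\) bound the contribution of different roots by a multiple of \(\|(F_k)\|\).

\smallskip
\emph{Step 5: Equal roots.} After summation over \(j\), the remaining part is \(\sum_ke_{P_k}\otimes c_kF_k\), where
\[
 c_k(y):=\int_{\{P_k=P_k(y)\}}\beta_k(x)B_k(x,y)\dd\mu(x).
\]
The sequence \((c_k)\) is adapted and \(|c_k|\lesssim1\). We verify the Carleson condition of Lemma~\ref{lem:Carleson}, up to a constant.

Fix \(Q\in\calD_l\) with \(0\le l<n\). For \(k>l\), put \(U_k=\{x\in Q:\,k\le l^+(x)\}\in\calF_k\) and
\[
 \widetilde c_k(y):=\int_{U_k}\beta_k(x)B_k(x,y)\dd\mu(x).
\]
On \(Q\), let \(\lambda\) and \(\rho\) be the functions belonging to the block which contains \(l+1\). Take any adapted sequence \((F_k')\) in \(L^2(M;H)\), and let \(d_k'\) and \(u_{j,k}'\) be the corresponding functions from Step~1 with \(X=\C\). The definition of \(\beta_k\) gives
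\[
 \sum_{k>l}\int_M\widetilde c_kF_k'\dd\mu
 =\sum_{k>l}\int_{U_k}\beta_kd_k'\dd\mu
 =\int_{Q\cap\{\rho>l\}}\lambda u_{l,\rho}'\dd\mu.
\]
By \eqref{eq:scalar} and duality, \(\sum_{k>l}\int_M|\widetilde c_k|^2\dd\mu\lesssim\mu(Q)\).

If \(y\in U_k\), then \(U_k=Q\cap\{P_k=P_k(y)\}\). Thus \(c_k(y)-\widetilde c_k(y)\) is an integral over points \(x\notin Q\), for which \(j_k(x,y)>k-l\). Its norm is \(\lesssim\theta^{k-l}\). Consequently,
\[
 \int_Q\sum_{l<k\le l^+}|c_k|^2\dd\mu\lesssim\mu(Q).
\]
Lemma~\ref{lem:Carleson} gives \(\|\sum_ke_{P_k}\otimes c_kF_k\|\lesssim\|(F_k)\|\). We have shown that \(\mathfrak D\lesssim\|(F_k)\|\), and \eqref{eq:synthesis} follows.
\end{proof}

\subsection{Necessity of the geometric conditions}

\begin{proposition}
\label{prop:necessity}
Let \(A\) satisfy \ref{K}, where \(\mu\) has no atoms in \(\Omega\). If \(A_X\) is \(R\)-sectorial, then \(X\) has the Stein property. If \(A_X\) has a bounded \(H^\infty\)-calculus or maximal regularity, then \(X\) is UMD.
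\end{proposition}

\begin{proof}
Choose \(U\subseteq\Omega\) of finite positive measure. Let \((r_\nu)\) be a sequence of independent symmetric signs on \(U\) with its normalised measure, extended by zero. For bounded \(f\), the sequence \((r_\nu f)\) is weak\(^*\) null. Hence \(T(t)(r_\nu f)\to0\) almost everywhere, and in \(L^p\) by dominated convergence. By the Laplace formula and the resolvent identity,
\begin{equation}
\label{eq:compact}
 \lim_{\nu\to\infty}\|(\lambda+A)^{-1}(r_\nu f)\|_p=0,\qquad\operatorname{Re}\lambda\ge0,\quad\lambda\ne0.
\end{equation}

\smallskip
\emph{Step 1: \(R\)-sectoriality and the \(H^\infty\)-calculus.} The operators \(J_s=(I+sA)^{-1}\) tend strongly to \(I\) as \(s\downarrow0\). Given \(n\) and \(\epsilon>0\), we use this and \eqref{eq:compact} alternately to choose \(s_0,\nu_1,s_1,\ldots,\nu_n,s_n\), with \((s_k)\) decreasing and \((\nu_k)\) increasing. The choices can be made so that the functions \(r_I=\one_U\prod_{i\in I}r_{\nu_i}\) satisfy
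\[
 \|J_{s_k}r_I-\one_{\{I\subseteq\{1,\ldots,k\}\}}r_I\|_p\le\epsilon,\qquad I\subseteq\{1,\ldots,n\},\quad0\le k\le n.
\]
Up to normalisation, the functions \(r_I\otimes x\) span an isometric copy of \(L^p(\{-1,1\}^n;X)\). On this copy, \(J_{s_k}\) differs from the \(k\)th conditional expectation by an operator whose norm tends to zero with \(\epsilon\). If the \(J_s\) are \(R\)-bounded, we obtain the dyadic Stein inequality, and hence the Stein property.

For any signs, the function
\[
 \phi(z)=\sum_{k=1}^n\pm\bigl((1+s_kz)^{-1}-(1+s_{k-1}z)^{-1}\bigr)
\]
is bounded on \(\Sigma_\sigma\), \(\sigma<\pi\), by \(\int_0^\infty|z||1+sz|^{-2}\dd s\le C_\sigma\). A bounded \(H^\infty\)-calculus therefore gives a uniform bound for the sign transforms of Paley--Walsh martingales. This is the UMD property \cite[Section~4.2]{HNVW1}.

\smallskip
\emph{Step 2: Maximal regularity.} Maximal regularity gives \(\|A_Xu\|\le C\|u'+A_Xu\|\) for smooth compactly supported functions on \(\mathbb R\) with values in the domain of \(A_X\). By multiplying with cut-off functions on long intervals, we obtain the same inequality for trigonometric polynomials on the circle \(\mathbb T\). Thus \(m(\xi)=A_X(i\xi+A_X)^{-1}\) is a Fourier multiplier of norm at most \(C\) on the trigonometric polynomials of mean zero in \(L^p(\mathbb T;L^p(\Omega;X))\).

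Fix \(I\subseteq\{1,\ldots,n\}\). Let \(\Gamma\) be the product group whose \(k\)th factor is \(\{-1,1\}\) for \(k\in I\) and \(\mathbb T\) for \(k\notin I\). For an \(X\)-valued trigonometric polynomial \(f\) of mean zero on \(\Gamma\), put
\[
 \widetilde f(t,x)=e^{it}\one_U(x)f(\zeta_1,\ldots,\zeta_n),\qquad
 \zeta_k=\begin{cases}r_{\nu_k}(x),&k\in I,\\ e^{i\nu_kt},&k\notin I.\end{cases}
\]
We let \(\nu_n,\ldots,\nu_1\) tend to infinity, in this order. Then \(\|\widetilde f\|\to\mu(U)^{1/p}\|f\|\), as one sees by approximating \(\|f(\cdot)\|_X^p\) uniformly by trigonometric polynomials.

A character whose last non-trivial variable is \(\zeta_k\) becomes \(e^{i\xi t}v(x)\), with \(\xi\ne0\) eventually. If \(k\notin I\), then \(|\xi|\to\infty\) with \(v\) fixed as \(\nu_k\to\infty\), so \(m(\xi)v\to0\). If \(k\in I\), then \(\xi\) is fixed and \(m(\xi)v-v\to0\) by \eqref{eq:compact}. It follows that
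\[
 \Bigl\|\sum_{k\in I}(\E_k-\E_{k-1})f\Bigr\|\le C\|f\|
\]
for the coordinate filtration of \(\Gamma\). By density this holds for all \(f\in L^p(\Gamma;X)\) of mean zero. Applied to functions of the signs of \(\operatorname{Re}\zeta_1,\ldots,\operatorname{Re}\zeta_n\), it bounds the transforms of Paley--Walsh martingales. Hence \(X\) is UMD.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
The `only if' parts are contained in Proposition~\ref{prop:necessity}.

Let \(X\) have the Stein property and let \(\sigma<\pi/2-\omega(A)\). Since \(T(z)=T(z/2)^2\), Lemma~\ref{lem:complex} and Proposition~\ref{prop:Rbounded} show that \(\{T(z):\,z\in\Sigma_\sigma\}\) is \(R\)-bounded on \(L^p(\Omega;X)\). This family is holomorphic, since it is bounded and weakly holomorphic on dense subspaces. By \cite[Proposition~10.3.3]{HNVW2}, \(A_X\) is \(R\)-sectorial with \(\omega_R(A_X)\le\pi/2-\sigma\). This proves \ref{it:R}. On a UMD space, \(R\)-sectoriality of angle less than \(\pi/2\) implies maximal regularity \cite{Weis}, which proves \ref{it:MR}.

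For \ref{it:H}, let \(\omega(A)<\sigma<\pi/2\). Let \(\phi\) be holomorphic on \(\Sigma_\sigma\), with \(|\phi|\le1\) and with polynomial decay at \(0\) and \(\infty\). Put \(N_t=\phi(A_X)\psi(tA_X)\). The integral of \(|\psi(tz)|\,|\mathrm dz|/|z|\) along a ray in \(\Sigma_\sigma\) is finite and independent of \(t\). The Dunford integral and \ref{it:R} therefore show that \(\{N_t:\,t>0\}\) is \(R\)-bounded, uniformly in \(\phi\). With \(c^{-1}=\int_0^\infty\psi(t)^3\dd t/t\), dominated convergence in the Dunford integral gives
\begin{equation}
\label{eq:Calderon}
 \phi(A_X)f=c\lim_{n\to\infty}\int_{\delta^\kappa}^1\sum_{|k|\le n}\psi(t_kA_X)N_{t_k}\psi(t_kA_X)f\,\frac{\mathrm dt_0}{t_0}.
\end{equation}
We apply the first estimate in \eqref{eq:square}, then the \(R\)-boundedness, and then the second estimate in \eqref{eq:square}. This shows that each sum has norm \(\lesssim\|f\|\). Hence \(A_X\) has a bounded \(H^\infty(\Sigma_\sigma)\)-calculus.
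\end{proof}

The same argument gives a multiplier theorem. We make no attempt to optimise the number of derivatives.

\begin{corollary}[Spectral multipliers]
\label{cor:Mihlin}
There is an integer \(s\), depending only on the doubling constants of \(M\), with the following property. Let \(A\) be non-negative and self-adjoint and satisfy \ref{K}, let \(X\) be UMD, and let \(1<p<\infty\). For \(\phi\in C^s(0,\infty)\), extended by \(\phi(0)=0\), we have
\[
 \|\phi(A)\otimes I\|_{\calL(L^p(\Omega;X))}\lesssim\max_{0\le j\le s}\,\sup_{\lambda>0}|\lambda^j\phi^{(j)}(\lambda)|.
\]
\end{corollary}

\begin{proof}
Put \(N=N_0+D\) and \(s=N+2\). Let \(T=T(t)\) with \(t=r^\kappa\). We first show that
\begin{equation}
\label{eq:unitary}
 [Te^{i\xi T}T]_{r,N_0}\lesssim(1+|\xi|)^N,\qquad\xi\in\mathbb R.
\end{equation}
Fix \(x,y\), and let \(\varrho=1+\min\{d(\cdot,y),d(x,y)\}/r\). The \(j\)-fold commutator of \(T\) with multiplication by \(\varrho\) has the kernel \((\varrho(z)-\varrho(z'))^jT(z,z')\), so it is uniformly bounded on \(L^2\). The operators \(e^{i\xi T}\) are unitary. By Duhamel's formula and induction, their \(j\)-fold commutators with \(\varrho\) have norm \(\lesssim(1+|\xi|)^j\). Hence \(\|\varrho^Ne^{i\xi T}\varrho^{-N}\|\lesssim(1+|\xi|)^N\). The kernel of \(Te^{i\xi T}T\) at \((x,y)\) is thus bounded by a multiple of
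\[
 (1+|\xi|)^N\|\varrho^{-N}T(x,\cdot)\|_2\,\|\varrho^NT(\cdot,y)\|_2
 \lesssim\frac{(1+|\xi|)^N(1+d(x,y)/r)^{-N}}{(V(x,r)V(y,r))^{1/2}},
\]
and \eqref{eq:unitary} follows by doubling.

We may assume that the right-hand side in the corollary equals one. Choose \(\zeta\in C_{\rm c}^\infty(1,2)\) with \(\int_0^\infty\psi(\lambda)^2\zeta(\lambda)\dd\lambda/\lambda=1\), and put \(N_t=\phi(A)\zeta(tA)\). Then \(N_t=T\cdot Tg_t(T)T\), where \(g_t(e^{-\lambda})=e^{3\lambda}\phi(\lambda/t)\zeta(\lambda)\). The functions \(g_t\) are supported in \([e^{-2},e^{-1}]\) and are uniformly bounded in \(C^s\), so \(|\widehat g_t(\xi)|\lesssim(1+|\xi|)^{-s}\). By Fourier inversion and \eqref{eq:unitary}, \([Tg_t(T)T]_{r,N_0}\lesssim1\). Proposition~\ref{prop:Rbounded} shows that \(\{N_t:\,t>0\}\) is \(R\)-bounded.

For \(f\in(L^2\cap L^p)\otimes X\), the spectral theorem gives \eqref{eq:Calderon} with \(c=1\) and with convergence in \(L^2\). As before, the approximating integrals have \(L^p\)-norm \(\lesssim\|f\|\). Fatou's lemma completes the proof.
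\end{proof}

\section*{AI disclosure statement}

This manuscript was written by Claude, an AI system developed by Anthropic. Its arguments have not been independently refereed.

\begin{thebibliography}{99}

\bibitem{AuscherHytonen}
P.~Auscher and T.~Hyt\"onen, \emph{Orthonormal bases of regular wavelets in spaces of homogeneous type}, Appl. Comput. Harmon. Anal. \textbf{34} (2013), 266--296.

\bibitem{BetancorEtAl}
J.~J. Betancor, A.~J. Castro, J.~Curbelo and L.~Rodr\'iguez-Mesa, \emph{Characterization of UMD Banach spaces by imaginary powers of Hermite and Laguerre operators}, Complex Anal. Oper. Theory \textbf{7} (2013), 1019--1048.

\bibitem{Bourgain83}
J.~Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. \textbf{21} (1983), 163--168.

\bibitem{ColdingMinicozzi}
T.~H. Colding and W.~P. Minicozzi II, \emph{Harmonic functions on manifolds}, Ann. of Math. \textbf{146} (1997), 725--747.

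\bibitem{CoulhonDuong}
T.~Coulhon and X.~T. Duong, \emph{Maximal regularity and kernel bounds: observations on a theorem by Hieber and Pr\"uss}, Adv. Differential Equations \textbf{5} (2000), 343--368.

\bibitem{CoulhonLamberton}
T.~Coulhon and D.~Lamberton, \emph{R\'egularit\'e \(L^p\) pour les \'equations d'\'evolution}, in: S\'eminaire d'Analyse Fonctionnelle 1984/1985, Publ. Math. Univ. Paris VII \textbf{26}, 1986, 155--165.

\bibitem{DKK}
L.~Deleaval, M.~Kemppainen and C.~Kriegler, \emph{H\"ormander functional calculus on UMD lattice valued \(L^p\) spaces under generalized Gaussian estimates}, J. Anal. Math. \textbf{145} (2021), 177--234.

\bibitem{DuongMcIntosh}
X.~T. Duong and A.~McIntosh, \emph{Singular integral operators with non-smooth kernels on irregular domains}, Rev. Mat. Iberoam. \textbf{15} (1999), 233--265.

\bibitem{DOS}
X.~T. Duong, E.~M. Ouhabaz and A.~Sikora, \emph{Plancherel-type estimates and sharp spectral multipliers}, J. Funct. Anal. \textbf{196} (2002), 443--485.

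\bibitem{DuongRobinson}
X.~T. Duong and D.~W. Robinson, \emph{Semigroup kernels, Poisson bounds, and holomorphic functional calculus}, J. Funct. Anal. \textbf{142} (1996), 89--128.

\bibitem{Eskenazis}
A.~Eskenazis, \emph{On Pisier's inequality for UMD targets}, Canad. Math. Bull. \textbf{64} (2021), 282--291.

\bibitem{Figiel}
T.~Figiel, \emph{Singular integral operators: a martingale approach}, in: Geometry of Banach Spaces (Strobl, 1989), London Math. Soc. Lecture Note Ser. \textbf{158}, Cambridge Univ. Press, 1990, 95--110.

\bibitem{Guerre}
S.~Guerre-Delabri\`ere, \emph{Some remarks on complex powers of \((-\Delta)\) and UMD spaces}, Illinois J. Math. \textbf{35} (1991), 401--407.

\bibitem{HP97}
M.~Hieber and J.~Pr\"uss, \emph{Heat kernels and maximal \(L^p\)--\(L^q\) estimates for parabolic evolution equations}, Comm. Partial Differential Equations \textbf{22} (1997), 1647--1669.

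\bibitem{HP98}
M.~Hieber and J.~Pr\"uss, \emph{Functional calculi for linear operators in vector-valued \(L^p\)-spaces via the transference principle}, Adv. Differential Equations \textbf{3} (1998), 847--872.

\bibitem{Hytonen-Tb}
T.~Hyt\"onen, \emph{The vector-valued nonhomogeneous Tb theorem}, Int. Math. Res. Not. (2014), 451--511.

\bibitem{HytonenKairema}
T.~Hyt\"onen and A.~Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. \textbf{126} (2012), 1--33.

\bibitem{HNP}
T.~Hyt\"onen, J.~van Neerven and P.~Portal, \emph{Conical square function estimates in UMD Banach spaces and applications to \(H^\infty\)-functional calculi}, J. Anal. Math. \textbf{106} (2008), 317--351.

\bibitem{HNVW1}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach Spaces, Volume I}, Springer, 2016.

\bibitem{HNVW2}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach Spaces, Volume II}, Springer, 2017.

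\bibitem{HytonenVeraar}
T.~Hyt\"onen and M.~Veraar, \emph{\(R\)-boundedness of smooth operator-valued functions}, Integral Equations Operator Theory \textbf{63} (2009), 373--402.

\bibitem{Kemppainen}
M.~Kemppainen, \emph{On vector-valued tent spaces and Hardy spaces associated with non-negative self-adjoint operators}, Glasg. Math. J. \textbf{58} (2016), 689--716.

\bibitem{Martell}
J.~M. Martell, \emph{Sharp maximal functions associated with approximations of the identity in spaces of homogeneous type and applications}, Studia Math. \textbf{161} (2004), 113--145.

\bibitem{McIntosh}
A.~McIntosh, \emph{Operators which have an \(H_\infty\) functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{14} (1986), 210--231.

\bibitem{NTV}
F.~Nazarov, S.~Treil and A.~Volberg, \emph{The Tb-theorem on non-homogeneous spaces}, Acta Math. \textbf{190} (2003), 151--239.

\bibitem{Neerven-Stein}
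J.~van Neerven, \emph{The vector-valued Stein inequality and dimension-free \(R\)-sectoriality}, preprint, 2026, arXiv:2611.12645.

\bibitem{Neerven-UMD}
J.~van Neerven, \emph{UMD spaces, UMD\(^+\) spaces, and Bourgain's vector-valued Stein inequality}, preprint, 2026, arXiv:2612.17125.

\bibitem{Ouhabaz}
E.~M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton Univ. Press, 2005.

\bibitem{Rubio}
J.~L. Rubio de Francia, \emph{Martingale and integral transforms of Banach space valued functions}, in: Probability and Banach Spaces (Zaragoza, 1985), Lecture Notes in Math. \textbf{1221}, Springer, 1986, 195--222.

\bibitem{Ruelle}
D.~Ruelle, \emph{Characteristic exponents and invariant manifolds in Hilbert space}, Ann. of Math. \textbf{115} (1982), 243--290.

\bibitem{Simon}
I.~Simon, \emph{Factorization forests of finite height}, Theoret. Comput. Sci. \textbf{72} (1990), 65--94.

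\bibitem{Weis}
L.~Weis, \emph{Operator-valued Fourier multiplier theorems and maximal \(L_p\)-regularity}, Math. Ann. \textbf{319} (2001), 735--758.

\end{thebibliography}
\end{document}
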